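# The Mumford–Tate conjecture and the variance of Hodge–Tate weights

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**1.1 Main result.** — We prove the following (theorem 6.1).

> *Let $M$ be any motive over a number field $K\subset\mathbb C$, and let $\ell$ be a prime. Suppose that for every irreducible summand $N$ of $\underline{\mathrm{End}}(M)$ one of these equivalent conditions holds:*
>
> *(i) no Galois subrepresentation of $\mathrm H_\ell(N)$ has smaller variance than $N$;*
>
> *(ii) the quadratic height is bounded below on the Galois-stable lattices in $\mathrm H_\ell(N)$.*
>
> *Then the $\ell$-adic monodromy group of $M$ contains its Mumford–Tate group. If the Mumford–Tate group equals the motivic Galois group, each condition is equivalent to the Mumford–Tate conjecture for $M$ at $\ell$.*

Motives are those of André [An96]. We assume neither that $M$ is abelian nor that $\mathrm H_\ell(M)$ is semisimple.

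This falls short of the Mumford–Tate conjecture for general motives: I do not prove (i) or (ii) for any new motive. The contribution is an unconditional reduction of one inclusion in that conjecture to a numerical statement about $M\otimes M^\vee$.

**1.2 Variance.** — Let $N\ne0$ be a motive of weight $n$. Put
$$\operatorname{var}(N)=\frac1{\dim N}\sum_i\Big(i-\frac n2\Big)^2h^{i,n-i}(N).$$
Let $W\neq0$ be a Galois subquotient of $\mathrm H_\ell(N)$. Let $h^i(W)$ be the multiplicity of its Hodge–Tate weight $i$, averaged over the embeddings $K\to\bar{\mathbb Q}_\ell$. The same formula, with $h^i(W)$ and $\dim W$, defines $\operatorname{var}(W)$.

**1.3 The quadratic height.** — A Galois-stable lattice $\Lambda\subset\mathrm H_\ell(N)$ gives integral structures above $\ell$ on the spaces $\mathrm{gr}^i\mathrm H_{\mathrm{dR}}(N)$. Their Arakelov degrees $d_i(\Lambda)$ are then defined up to constants independent of $\Lambda$. We study
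$$h_N(\Lambda)=\sum_i\Big(\big(i-\tfrac n2\big)^2-\operatorname{var}(N)\Big)\,d_i(\Lambda).$$
The precise definition is in §5.1.

**1.4 Related work.** — Commelin [Co17] proved that the realisations of an abelian motive are quasi-compatible. He deduced that for such motives the Mumford–Tate conjecture is independent of $\ell$. Kisin and Zhou [KZ21] have since proved stronger compatibility results. A proof of the conjecture for abelian varieties has been announced [OA26]; I know it only by citation and do not use it. Our interest is therefore in arbitrary motives, for which the theorem of Faltings [Fa83] used in [Co17] is unavailable.

The closest earlier approach is that of Kato [Ka14] and Koshikawa [Ko15]; see also Lin [Li25]. Their height weights the degrees $d_i$ by a *linear* function of $i$. As in [Fa83], the route from that height to Tate's conjecture needs a finiteness statement for motives of bounded height. Ullmo and Yafaev [UY13] likewise relate the Mumford–Tate conjecture to finiteness statements. With quadratic weights, a lower bound suffices and no finiteness statement is needed.

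Several ingredients are borrowed. The lattices in §5.4 are those of Tate and Faltings. The use of Hodge–Tate cocharacters to constrain monodromy goes back to Serre [Se79] and Pink [Pi98]. Detecting a Lie algebra through the decomposition of $V\otimes V^\vee$ is the idea behind Larsen's alternative [Kz04].

**1.5 Organisation of the paper.** — Each section opens with a short guide, marked *Readme*. Section 2 collects known facts. Sections 3 and 4 construct two Casimir tensors, one motivic and one $\ell$-adic. Section 5 treats heights, and section 6 proves the main result.

**1.6 Outline of the proof.** — Let $\theta$ be the operator defining the centred Hodge grading. We average $\theta\otimes\theta$ over the embeddings of $K$, and then over a group.

Averaging over the motivic Galois group gives a tensor $\Omega$. Its Casimir operator acts on each irreducible motive by the variance. Averaging over a Levi factor of the $\ell$-adic monodromy group gives a tensor $\Omega_\ell$, with the same property for irreducible Galois representations.

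Both tensors can be recovered from their Casimir operators on $\underline{\mathrm{End}}(M)$. So equality of variances forces $\Omega_\ell=\Omega$. Now $\Omega_\ell$ is built from the $\ell$-adic Lie algebra, while the Hodge–Riemann relations show that $\Omega$ cannot be built from a subspace that misses $\theta$.

**1.7 Terminology and notation.** — Put $d=[K:\mathbb Q]$, and let $\bar K$ be the algebraic closure of $K$ in $\mathbb C$. Let $C$ be the completion of $\bar{\mathbb Q}_\ell$, with valuation ring $\mathcal O$ and $|\ell|=1/\ell$. The representation $\mathbb Q_\ell(-1)$ has Hodge–Tate weight $1$.

Extend each of the $d$ embeddings $K\to\bar{\mathbb Q}_\ell$ to $\bar K$. The letter $\iota$ runs over these $d$ extensions.

For a reductive group $H$, possibly disconnected, $R_H$ denotes the equivariant projection of a representation onto its invariants.

## 2 Motives and their gradings

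*Readme.* — Nothing in this section is new. We fix the groups involved and compare the Hodge and Hodge–Tate gradings.

**2.1** — Fix a motive $M\ne0$ over $K$, with Betti realisation $V$. Let $G\subset\mathrm{GL}(V)$ be its motivic Galois group, with Lie algebra $\mathfrak g$. The group $G$ is reductive, and its rational representations are the motives in $\langle M\rangle^\otimes$. The adjoint representation corresponds to a motive $\mathbf g\subset\underline{\mathrm{End}}(M)$ of weight $0$.

Let $G_{\mathrm B}\subset G$ be the Mumford–Tate group. Let $G_\ell\subset G_{\mathbb Q_\ell}$ be the Zariski closure of the Galois image, with Lie algebra $\mathfrak g_\ell$. The Mumford–Tate conjecture asserts that $G_\ell^\circ=G_{\mathrm B}\otimes\mathbb Q_\ell$.

Every pure motive has a motivated bilinear form that polarises its Hodge structure at every complex embedding of $K$. It is obtained from an ample class and the Hodge involution; see [An96, §3].

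**2.2** — The functor $\mathrm H_{\mathrm{Hdg}}=\mathrm{gr}\,\mathrm H_{\mathrm{dR}}$ is a fibre functor over $K$. On a motive of weight $n$, let $\theta$ act on $\mathrm{gr}^i$ by $i-n/2$. This is a derivation of the fibre functor, so
$$\theta\in\mathrm H_{\mathrm{Hdg}}(\mathbf g).$$
By Hodge symmetry, $\theta$ has trace zero on every motive.

For $\sigma\colon K\to\mathbb C$, the Hodge decomposition identifies $\theta$ with the operator $\theta_\sigma$ that acts on $\mathrm H^{p,q}$ by $(p-q)/2$. The operator $\sqrt{-1}\,\theta_\sigma$ is real and of type $(0,0)$.

For each $\iota$, the Hodge–Tate comparison [Fa88, Ts99] and a choice of generator of $\mathbb Z_\ell(1)$ give an isomorphism of tensor functors
$$\mathrm H_{\mathrm{Hdg}}\otimes_{K,\iota}C\;\cong\;\mathrm H_\ell\otimes_{\mathbb Q_\ell}C.$$
It applies to André's motives because it respects cycle classes, products and duality, and hence the Lefschetz involution. Write $\Theta_\iota$ for the image of $\theta$. In particular $\operatorname{var}(\mathrm H_\ell(N))=\operatorname{var}(N)$.

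**2.3** — Let $w\in\mathfrak g$ be the operator that acts by $n$ in weight $n$. Then $w\in\mathfrak g_\ell$.

Indeed, take a geometric Frobenius element at a place of good reduction, of norm $q$ prime to $\ell$. Its eigenvalues in weight $n$ have absolute value $q^{n/2}$ [De74]. Every multiplicative relation between the eigenvalues is therefore satisfied by the weight cocharacter. So this cocharacter factors through the algebraic group generated by the semisimple part of Frobenius.

The Hodge–Tate grading is functorial for Galois subquotients and compatible with tensor products. It thus defines a cocharacter $\mu_\iota$ of $G_{\ell,C}$, and
$$\Theta_\iota=\mathrm d\mu_\iota-w/2\in\mathfrak g_\ell\otimes C.$$

**2.4** — Choose a Levi decomposition $G_\ell=U\rtimes L$ over $\mathbb Q_\ell$, and put $\mathfrak l=\operatorname{Lie}L$. Every torus of $G_{\ell,C}$ is conjugate under $U(C)$ to a subgroup of $L_C$ [Mo56].

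It follows that the central element $w$ lies in $\mathfrak l$. It also follows that the projection $\Theta'_\iota\in\mathfrak l\otimes C$ of $\Theta_\iota$ is conjugate to $\Theta_\iota$ under $U(C)$.

For $N\in\langle M\rangle^\otimes$, the irreducible $L$-summands of $\mathrm H_\ell(N)$ are its Jordan–Hölder factors as a Galois representation. On each of them $\Theta'_\iota$ defines the centred Hodge–Tate grading.

## 3 The motivic Casimir tensor

*Readme.* — We define a motivated tensor $\Omega$. Proposition 3.3 computes its Casimir operator. Proposition 3.5 shows that it involves every direction needed to generate the Mumford–Tate group.

**3.1 Definition.** — Since $G$ is reductive, $(\mathfrak g\otimes\mathfrak g)^G$ is dual to the space of $G$-invariant bilinear forms $b$ on $\mathfrak g$. Such a form is a morphism $\mathbf g\otimes\mathbf g\to\mathbb 1$, so $b(\theta,\theta)\in K$ is defined.

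Let $\Omega\in(\mathfrak g\otimes\mathfrak g)^G$ be the unique element such that
$$b(\Omega)=\frac1d\operatorname{Tr}_{K/\mathbb Q}b(\theta,\theta)\qquad\text{for all such }b.$$

For any tensor $T=\sum x_j\otimes y_j$, write $c(T)=\sum x_jy_j$ for the operator it defines on a representation of $\mathfrak g$.

**3.2** — We will use the following observation twice. Let $D$ be a finite-dimensional division algebra over a field $k$ of characteristic $0$. All $D$-modules are free. Hence, for finite $D$-modules $P$ and $P'\ne0$ and for $a\in D$,
$$\operatorname{tr}_k(a\mid P)=\frac{\dim_kP}{\dim_kP'}\operatorname{tr}_k(a\mid P').$$

**3.3 Proposition.** — *If $N\in\langle M\rangle^\otimes$ is irreducible, then $c(\Omega)$ acts on $\mathrm H_{\mathrm B}(N)$ as the scalar $\operatorname{var}(N)$.*

*Proof.* Let $n$ be the weight of $N$. The operator $c(\Omega)$ commutes with $G$, so it lies in the division algebra $D=\mathrm{End}(N)$.

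For $a\in D$, the form $(x,y)\mapsto\operatorname{tr}(axy)$ on $\mathfrak g$ is invariant. By definition 3.1,
$$\operatorname{tr}\big(a\,c(\Omega)\big)=\frac1d\sum_i\Big(i-\frac n2\Big)^2\operatorname{tr}_{\mathbb Q}\big(a\mid\mathrm{gr}^i\mathrm H_{\mathrm{dR}}(N)\big).$$
The $i$-th space has dimension $d\,h^{i,n-i}(N)$ over $\mathbb Q$. By §3.2 the right side equals $\operatorname{var}(N)\operatorname{tr}(a\mid\mathrm H_{\mathrm B}(N))$.

Thus $z=c(\Omega)-\operatorname{var}(N)$ satisfies $\operatorname{tr}(az)=0$ for all $a\in D$. If $z$ were nonzero, taking $a=z^{-1}$ would give a contradiction. ∎

**3.4** — Let $\mathbf n\subset\mathbf g$ be the smallest submotive with $\theta\in\mathrm H_{\mathrm{Hdg}}(\mathbf n)$. Its Betti realisation $\mathfrak n$ is a $G$-stable ideal of $\mathfrak g$.

The group $G_{\mathrm B,\mathbb C}$ is generated by the $\mathrm{Aut}(\mathbb C)$-conjugates of the Hodge cocharacter. Their derivatives lie in the Lie algebra $(\mathfrak n+\mathbb Qw)\otimes\mathbb C$. Therefore
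$$\operatorname{Lie}G_{\mathrm B}\subset\mathfrak n+\mathbb Qw.\tag{3.4.1}$$

**3.5 Proposition.** — *Let $\mathfrak s\subset\mathfrak g$ be the smallest subspace with $\Omega\in\mathfrak s\otimes\mathfrak s$. Then $\mathfrak n\subset\mathfrak s$.*

*Proof.* As $\Omega$ is invariant, $\mathfrak s$ is the realisation of a submotive $\mathbf s\subset\mathbf g$. Choose a polarisation $Q$ of $\mathbf g$ as in §2.1. Let $\pi$ be the orthogonal projector with kernel $\mathbf s$, and put $b(x,y)=Q(\pi x,\pi y)$. Then $b(\Omega)=0$, that is,
$$\sum_{\sigma\colon K\to\mathbb C}Q(\pi\theta_\sigma,\pi\theta_\sigma)=0.$$

Each class $\sqrt{-1}\,\pi\theta_\sigma$ is real and of type $(0,0)$, and $Q$ is positive definite on such classes. So every term of the sum is at most $0$, and a term vanishes only if $\pi\theta_\sigma=0$. Hence $\pi\theta=0$, which means that $\theta\in\mathrm H_{\mathrm{Hdg}}(\mathbf s)$. ∎

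## 4 The $\ell$-adic Casimir tensor

*Readme.* — We repeat the construction with $L$ in place of $G$. The key point is proposition 4.5: the two tensors agree exactly when the variances agree.

**4.1 Definition.** — Put
$$\Omega_\ell=R_L\Big(\frac1d\sum_\iota\Theta'_\iota\otimes\Theta'_\iota\Big)\in(\mathfrak l\otimes\mathfrak l)^L\otimes C.$$

This tensor is symmetric. Each $\Theta'_\iota$ is $G(C)$-conjugate to $\Theta_\iota$, so it is traceless and lies in $\mathfrak n\otimes C$. Consequently $\Omega_\ell$ lies in both $\mathfrak{sl}(V)^{\otimes2}\otimes C$ and $\mathfrak n^{\otimes2}\otimes C$.

**4.2 Lemma.** — *We have $R_G(\Omega_\ell)=\Omega$. In particular, $\Omega$ is symmetric and lies in $\mathfrak{sl}(V)^{\otimes2}$.*

*Proof.* For a $G$-invariant form $b$, §2.2 and §2.4 give
$$b(\Theta'_\iota,\Theta'_\iota)=b(\Theta_\iota,\Theta_\iota)=\iota\big(b(\theta,\theta)\big).$$
Neither $R_L$ nor $R_G$ changes the value of $b$ on a tensor. Averaging over $\iota$ gives $b(R_G\Omega_\ell)=b(\Omega)$. ∎

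**4.3 Proposition.** — *Let $N\in\langle M\rangle^\otimes$ be pure, and let $S\subset\mathrm H_\ell(N)$ be an $L$-subrepresentation that is irreducible over $\mathbb Q_\ell$. Then $c(\Omega_\ell)$ acts on $S\otimes C$ as the scalar $\operatorname{var}(S)$.*

*Proof.* Let $n$ be the weight of $N$, and put $D=\mathrm{End}_L(S)$. The operator $c(\Omega_\ell)$ lies in $D\otimes C$. Let $S^i_\iota\subset S\otimes C$ be the part of Hodge–Tate weight $i$ at $\iota$. For $a\in D$ the form $\operatorname{tr}(axy\mid S)$ on $\mathfrak l$ is $L$-invariant, so
$$\operatorname{tr}\big(a\,c(\Omega_\ell)\big)=\frac1d\sum_i\Big(i-\frac n2\Big)^2\sum_\iota\operatorname{tr}_C(a\mid S^i_\iota).$$

For a place $v\mid\ell$, put $P^i_v=(S\otimes C(i))^{\mathrm{Gal}(\bar K_v/K_v)}$. If $\iota$ induces $v$, then $S^i_\iota\cong P^i_v\otimes_{K_v,\iota}C$ as $D\otimes C$-modules. The inner sum is therefore the $\mathbb Q_\ell$-trace of $a$ on $\bigoplus_vP^i_v$, a $D$-module of dimension $d\,h^i(S)$.

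By §3.2 we get $\operatorname{tr}(a\,c(\Omega_\ell))=\operatorname{var}(S)\operatorname{tr}(a\mid S)$ for all $a\in D$. The trace pairing on the semisimple algebra $D\otimes C$ is nondegenerate, and the result follows. ∎

**4.4 Lemma.** — *A symmetric tensor $T\in\mathfrak{sl}(V)^{\otimes2}\otimes C$ is determined by the operator $c(T)$ on $\mathrm{End}(V)\otimes C$.*

*Proof.* Write $T=\sum x_j\otimes y_j$, and put $z=\sum x_jy_j\in\mathrm{End}(V)\otimes C$. By symmetry of $T$,
$$c(T)(X)=\sum_j[x_j,[y_j,X]]=zX+Xz-2\sum_jx_jXy_j.$$

Identify $\mathrm{End}(V)^{\otimes2}$ with $\mathrm{End}(\mathrm{End}(V))$ by sending $x\otimes y$ to $X\mapsto xXy$. Then
$$c(T)=z\otimes1+1\otimes z-2T.$$
Under the decomposition $\mathrm{End}(V)=\mathbb Q\cdot1\oplus\mathfrak{sl}(V)$, the component of $c(T)$ in $\mathfrak{sl}(V)^{\otimes2}\otimes C$ is $-2T$. ∎

By proposition 4.3 and this formula, $\Omega_\ell$ is defined over $\mathbb Q_\ell$. It is a Tate class for the semisimplified Galois action.

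**4.5 Proposition.** — *Write $\underline{\mathrm{End}}(M)=\bigoplus_aN_a$ with each $N_a$ irreducible. Let $(S_{aj})_j$ be the Jordan–Hölder factors of $\mathrm H_\ell(N_a)$, with multiplicity. Put*
$$e(M)=\sum_a\dim N_a\cdot\operatorname{var}(N_a)^2,\qquad e_\ell(M)=\sum_{a,j}\dim S_{aj}\cdot\operatorname{var}(S_{aj})^2.$$
*Then $e_\ell(M)\ge e(M)$, and the following are equivalent:*

1. $e_\ell(M)=e(M)$;
2. $\operatorname{var}(S_{aj})=\operatorname{var}(N_a)$ *for all $a$ and $j$;*
3. $\Omega_\ell=\Omega$;
4. $\Omega_\ell$ *is $G$-invariant.*

*Proof.* Hodge–Tate multiplicities are additive, so
$$\sum_j\dim S_{aj}\cdot\operatorname{var}(S_{aj})=\dim N_a\cdot\operatorname{var}(N_a).$$
It follows that
$$e_\ell(M)-e(M)=\sum_{a,j}\dim S_{aj}\,\big(\operatorname{var}(S_{aj})-\operatorname{var}(N_a)\big)^2.$$
This proves the inequality and the equivalence of 1 and 2.

By propositions 3.3 and 4.3, statement 2 says that $c(\Omega_\ell)=c(\Omega)$ on $\mathrm{End}(V)\otimes C$. By lemma 4.4 this is equivalent to 3. Statements 3 and 4 are equivalent by lemma 4.2. ∎

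## 5 The quadratic height

*Readme.* — We compute $h_N$ up to a bounded function. Its boundedness turns out to be equivalent to equality of variances.

**5.1 Definition.** — Let $N$ be an irreducible motive of weight $n$, and let $W$ be a Galois subquotient of $\mathrm H_\ell(N)$. Let $p^i_\iota$ be the projector of $W\otimes C$ onto its part of Hodge–Tate weight $i$ at $\iota$. For a lattice $\Lambda\subset W$ put
$$\Lambda^i_\iota=p^i_\iota(\Lambda\otimes\mathcal O).$$
The index of two lattices in the same space is defined by $[gA:A]=|\det g|^{-1}$.

Fix a Galois-stable lattice $\Lambda^\circ\subset\mathrm H_\ell(N)$. It induces a lattice in each subquotient, which we also call $\Lambda^\circ$. For a Galois-stable lattice $\Lambda\subset W$ put
$$d_i(\Lambda)=\frac1d\sum_\iota\log\big[\Lambda^i_\iota:(\Lambda^\circ)^i_\iota\big].$$
For $W=\mathrm H_\ell(N)$, define $h_N(\Lambda)$ by the formula in §1.3. Changing $\Lambda^\circ$ changes $h_N$ by a constant, and $h_N(\ell\Lambda)=h_N(\Lambda)$.

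**5.2 Lemma.** — *There is an integer $r$ such that $\ell^r\Lambda^i_\iota\subset\Lambda\otimes\mathcal O$ for all $i$, all $\iota$, and all Galois-stable lattices $\Lambda\subset W$.*

*Proof.* Let $R\subset\mathrm{End}(W)$ be the $\mathbb Z_\ell$-span of the Galois image. The algebra $R\otimes C$ contains the Zariski closure of that image. It therefore contains the values of $\mu_\iota$, and hence the projectors $p^i_\iota$.

Choose $r$ such that $\ell^rp^i_\iota\in R\otimes\mathcal O$ for all $i$ and $\iota$. The ring $R\otimes\mathcal O$ preserves every $\Lambda\otimes\mathcal O$. ∎

In particular, using intersections or a filtration in place of the projections in §5.1 changes $h_N$ only by a bounded function.

**5.3 Proposition.** — *Fix a Jordan–Hölder filtration of $\mathrm H_\ell(N)$, with graded pieces $S_j$. For a Galois-stable lattice $\Lambda$, let $\Lambda_j\subset S_j$ be the induced lattice. Then*
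$$h_N(\Lambda)=\sum_j\big(\operatorname{var}(S_j)-\operatorname{var}(N)\big)\log[\Lambda_j:\Lambda_j^\circ]+O(1),$$
*uniformly in $\Lambda$.*

*Proof.* Let $W'\subset W$ be a Galois-stable subspace of a subquotient, and let $\Lambda\subset W$ be a stable lattice. Write $\Lambda'$ and $\Lambda''$ for the induced lattices in $W'$ and $W/W'$.

The map $\Lambda^i_\iota\to(\Lambda'')^i_\iota$ is surjective. Its kernel contains $(\Lambda')^i_\iota$, and by lemma 5.2 it is contained in $\ell^{-r}(\Lambda')^i_\iota$. Thus
$$d_i(\Lambda)=d_i(\Lambda')+d_i(\Lambda'')+O(1).$$
By induction, $d_i(\Lambda)=\sum_jd_i(\Lambda_j)+O(1)$.

Now let $S$ be irreducible. The Galois orbit of each vector in $\Lambda^\circ\setminus\ell\Lambda^\circ$ spans a lattice. By compactness, all these lattices contain $\ell^s\Lambda^\circ$ for one integer $s$. Every stable lattice $\Lambda\subset S$ therefore satisfies
$$\ell^{s-k}\Lambda^\circ\subset\Lambda\subset\ell^{-k}\Lambda^\circ$$
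for some $k\in\mathbb Z$. Hence
$$d_i(\Lambda)=k\,h^i(S)\log\ell+O(1)=\frac{h^i(S)}{\dim S}\log[\Lambda:\Lambda^\circ]+O(1).$$
Substituting this for each $S_j$ in the definition of $h_N$ gives the formula. ∎

**5.4 Proposition.** — *For an irreducible motive $N$ the following are equivalent:*

1. *every Jordan–Hölder factor of $\mathrm H_\ell(N)$ has variance $\operatorname{var}(N)$;*
2. *$h_N$ is bounded;*
3. *$h_N$ is bounded below;*
4. *there are constants $B$ and $0\le\varepsilon<1/(4d\dim N)$ such that $h_N(\Lambda)\ge-\varepsilon m\log\ell-B$ for all $m\ge0$ and all stable lattices with $\Lambda^\circ\subset\Lambda\subset\ell^{-m}\Lambda^\circ$;*
5. *$\operatorname{var}(W)\ge\operatorname{var}(N)$ for every nonzero Galois-stable subspace $W\subset\mathrm H_\ell(N)$.*

*Proof.* Proposition 5.3 shows that 1 implies 2. Clearly 2 implies 3, and 3 implies 4.

Assume 4, and let $W\neq0$ be a stable subspace. Apply proposition 5.3, with a filtration passing through $W$, to the stable lattices
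$$\Lambda_m=\Lambda^\circ+\ell^{-m}(\Lambda^\circ\cap W).$$
This gives
$$h_N(\Lambda_m)=\kappa\,m\log\ell+O(1),\qquad\kappa=\dim W\cdot\big(\operatorname{var}(W)-\operatorname{var}(N)\big).$$
So $\kappa\ge-\varepsilon$. By §1.2, the number $4d\dim N\cdot\kappa$ is an integer. Hence $\kappa\ge0$, which is 5.

Assume 5, and let $W$ be a proper nonzero stable subspace. A polarisation of $N$ gives
$$\mathrm H_\ell(N)/W\cong(W^\perp)^\vee(-n).$$
Dualising and twisting replaces the weight $i$ by $n-i$, which preserves variance. So the quotient also has variance at least $\operatorname{var}(N)$.

But $\operatorname{var}(N)$ is a weighted mean of the variances of $W$ and of the quotient. Hence $\operatorname{var}(W)=\operatorname{var}(N)$. Applying this to consecutive steps of a Jordan–Hölder filtration gives 1. ∎

## 6 The Mumford–Tate conjecture

*Readme.* — We assemble the main theorem. We then state what it says about the Mumford–Tate conjecture and its dependence on $\ell$.

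**6.1 Theorem.** — *Let $M$ be a motive over a number field $K\subset\mathbb C$, and let $\ell$ be a prime. The following are equivalent:*

*(i) $\operatorname{var}(W)\ge\operatorname{var}(N)$ for every irreducible summand $N$ of $\underline{\mathrm{End}}(M)$ and every nonzero Galois-stable $W\subset\mathrm H_\ell(N)$;*

*(ii) $h_N$ is bounded below for every such $N$;*

*(iii) $e_\ell(M)\le e(M)$;*

*(iv) $\Omega_\ell$ is a $\mathbb Q_\ell$-linear combination of motivated classes.*

*These conditions imply*
$$\mathfrak n\otimes\mathbb Q_\ell\subset\mathfrak g_\ell\qquad\text{and}\qquad G_{\mathrm B}\otimes\mathbb Q_\ell\subset G_\ell^\circ.$$
*In particular, every Tate class in every tensor construction on $M$ is then a $\mathbb Q_\ell$-linear combination of Hodge classes.*

*Conversely, the conditions hold if $\mathfrak n\otimes\mathbb Q_\ell\subset\mathfrak g_\ell$ and $G_\ell$ meets every geometric component of $G$.*

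*Proof.* The equivalences follow from propositions 4.5 and 5.4.

Suppose the conditions hold. Then $\Omega=\Omega_\ell\in\mathfrak l\otimes\mathfrak l$. The space $\mathfrak s$ of proposition 3.5 is the image of the contraction map $\mathfrak g^\vee\to\mathfrak g$ defined by the symmetric tensor $\Omega$. Its formation thus commutes with extension of scalars, and
$$\mathfrak n\otimes\mathbb Q_\ell\subset\mathfrak s\otimes\mathbb Q_\ell\subset\mathfrak l\subset\mathfrak g_\ell.$$
Since $w\in\mathfrak g_\ell$, inclusion (3.4.1) gives $\operatorname{Lie}G_{\mathrm B}\otimes\mathbb Q_\ell\subset\mathfrak g_\ell$. The group $G_{\mathrm B}$ is connected, so $G_{\mathrm B}\otimes\mathbb Q_\ell\subset G_\ell^\circ$. Taking invariants gives the statement about Tate classes.

For the converse, consider the action on $\mathfrak n\otimes\mathbb Q_\ell$. The reductive Lie algebra $\mathfrak g$ is the sum of the ideal $\mathfrak n$ and its centraliser. So $\mathfrak g_\ell$ and $\mathfrak g\otimes\mathbb Q_\ell$ have the same image in $\mathrm{End}(\mathfrak n\otimes\mathbb Q_\ell)$. By the assumption on components, $G_\ell$ and $G_{\mathbb Q_\ell}$ have the same image in $\mathrm{GL}(\mathfrak n\otimes\mathbb Q_\ell)$.

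This image is reductive, so $U$ acts trivially and $L$ has the same image too. The tensor $\Omega_\ell$ is $L$-invariant and lies in $\mathfrak n^{\otimes2}\otimes\mathbb Q_\ell$. It is therefore $G$-invariant, which is (iv). ∎

**6.2 Corollary.** — *Assume that $G_{\mathrm B}=G$. Then the Mumford–Tate conjecture for $M$ at $\ell$ is equivalent to each of (i)–(iv). When they hold, $\mathrm H_\ell(M)$ is semisimple. If the conjecture holds at one prime $\ell_0$, then it holds at $\ell$ if and only if $e_\ell(M)\le e_{\ell_0}(M)$.*

*Proof.* Here $G$ is connected and $G_\ell\subset G_{\mathrm B}\otimes\mathbb Q_\ell$. So theorem 6.1 shows that (i)–(iv) are equivalent to $G_\ell=G_{\mathrm B}\otimes\mathbb Q_\ell$. This group is reductive, which gives semisimplicity. The conjecture at $\ell_0$ gives $e_{\ell_0}(M)=e(M)$, and the last claim follows from (iii). ∎

The number $e_\ell(M)$ depends only on the semisimplified Galois representation. Under the hypothesis of the corollary, extending the independence of $\ell$ in [Co17] beyond abelian motives thus reduces to comparing one rational number at different primes. I have not proved that this number is independent of $\ell$.

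**6.3 Example.** — The classical test case shows what the criterion detects. Let $A$ be an abelian fourfold with Mumford–Tate group $\mathrm{GSp}_8$. The motive $N=\mathrm{Sym}^2\mathrm H^1(A)(1)$ has Hodge numbers $(10,16,10)$, so $\operatorname{var}(N)=5/9$.

Suppose the derived $\ell$-adic Lie algebra were a form of $\mathfrak{sl}_2^3$, as in Mumford's examples. It would be a stable subspace $W\subset\mathrm H_\ell(N)$ with Hodge–Tate numbers $(1,7,1)$, so $\operatorname{var}(W)=2/9$. The lattices of §5.4 would then satisfy
$$h_N(\Lambda_m)=-3m\log\ell+O(1).$$
The linear combination $\sum_i i\,d_i(\Lambda_m)$ stays bounded along the same sequence, so its growth does not detect $W$.

## References

[An96] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).

[Co17] J. Commelin, *On compatibility of the ℓ-adic realisations of an abelian motive*, arXiv:1706.09444.

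[De74] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974).

[Fa83] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[Fa88] G. Faltings, *p-adic Hodge theory*, J. Amer. Math. Soc. 1 (1988).

[Ka14] K. Kato, *Heights of motives*, Proc. Japan Acad. Ser. A 90 (2014).

[Ko15] T. Koshikawa, *On heights of motives with semistable reduction*, arXiv:1505.01873.

[Kz04] N. Katz, *Larsen's alternative, moments, and the monodromy of Lefschetz pencils*, in *Contributions to automorphic forms, geometry, and number theory* (2004).

[KZ21] M. Kisin and R. Zhou, *Independence of ℓ for Frobenius conjugacy classes attached to abelian varieties*, arXiv:2103.09945.

[Li25] A. Lin, *Finiteness of heights in isogeny classes of motives with semistable reduction*, arXiv:2510.10403.

[Mo56] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).

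[OA26] OpenAI, *The Mumford–Tate conjecture for abelian varieties*, preprint, 11 December 2026, as cited in arXiv:2612.21001.

[Pi98] R. Pink, *ℓ-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. reine angew. Math. 495 (1998).

[Se79] J.-P. Serre, *Groupes algébriques associés aux modules de Hodge–Tate*, Astérisque 65 (1979).

[Ts99] T. Tsuji, *p-adic étale cohomology and crystalline cohomology in the semi-stable reduction case*, Invent. Math. 137 (1999).

[UY13] E. Ullmo and A. Yafaev, *Mumford–Tate and generalised Shafarevich conjectures*, arXiv:1209.0947.
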